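\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\overline{F}}

\title{On the shape of optimal appointment schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the dome shape conjecture of appointment scheduling, according to
which the optimal time allowances of customers with i.i.d.\ service times and
equal waiting costs first increase and then decrease. In the model with
overtime, it fails for exponential and Erlang service times, and more generally
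for every P\'olya frequency density of order three which is positive on
$(0,\infty)$. For any load below one and any long enough session, some overtime
costs produce a valley whose depth does not vanish as the session grows, even
when a given number of final slots is disregarded. In the model without
overtime, it fails for a nonincreasing density. We also prove a weaker form of
the conjecture in the latter model, for positive log-concave densities and any
number of customers: the allowances lie below an explicit plateau, approach it
in the middle of the session, and stay away from it at both ends. The proofs
combine a splitting of the underlying random walk at its maximum with the
variation diminishing property.
\end{abstract}

\section{Introduction}

A single server receives customers by appointment. Their service times $B_k$ are
i.i.d., and one has to choose the allowance $x_k$, that is, the time between the
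$k$th appointment and the next one. The cost combines the waiting times of the
customers with the idle time or the overtime of the server. Each waiting time is
the distance from the random walk with steps $x_k-B_k$ to its past maximum. The
problem is therefore convex, but its solution is not explicit.

Its best known feature was found by computation: the optimal allowances form a
\emph{dome}, increasing at the beginning of the session and decreasing toward
its end. This was reported by Wang \cite{wa} for exponential service times, by
Denton and Gupta \cite{dg} in the model with a prescribed session length and
overtime, and by Robinson and Chen \cite{rc}. See also \cite{kk,hm}, the survey
\cite{cv}, and \cite{bks} for a worst-case model. The dome is commonly quoted as
the shape of the optimum for i.i.d.\ service times and equal waiting costs, and
we refer to this empirical statement as the \emph{dome shape conjecture}. The
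closest rigorous results that we know of concern the cost rather than the shape.
Armony, Atar and Honnappa \cite{aah}, and Zhou, Ding, Huh and Wan \cite{zdhw},
proved that constant allowances are asymptotically optimal, in models with and
without overtime respectively.

We show that the conjecture is false in both models. Our main result, Theorem
\ref{main}, concerns the model with overtime. There the failure occurs for the
most regular service laws, including the exponential law, and at every load below
one. Without overtime we give a counterexample with a nonincreasing density. We
then prove, in Theorem \ref{plateau}, that for positive log-concave densities the
optimum without overtime does rise to a plateau and come down from it. We do not
decide whether the rise and the descent are monotone in that case.

Two tools are used. The first one is a relation satisfied by optimal schedules,
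\[
\pi_k\,\omega_k=1 ,
\]
where $\pi_k$ is the probability that customer $k$ does not wait, and $\omega_k$
is the expected total cost rate of the customers in a busy period started by
customer $k$. It is obtained by splitting the walk at its maximum. The first
factor depends only on the allowances before $x_k$, and the second one only on
the remaining allowances. The second tool is the variation diminishing property
of totally positive kernels \cite{ka}. It allows us to compare each factor with
its value for a constant schedule. Together they give a strong maximum principle
for the allowances.

Section \ref{prelim} describes the two models and collects the classical facts
that we need. The results on the shape are stated in Section \ref{shape}. Section
\ref{marginal} presents the above relation and its first consequences, and
Section \ref{proofs} contains all the proofs.

\section{Preliminaries}\label{prelim}

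Let $B,B_1,B_2,\dots$ be i.i.d.\ nonnegative random variables with density $f$,
distribution function $F=1-\bF$ and finite mean $\beta$. Put
$S_j=B_1+\dots+B_j$. A \emph{schedule} is a vector
$x=(x_1,\dots,x_n)\in[0,\infty)^n$. Its waiting times are
\[
W_1=0,\qquad W_{k+1}=(W_k+B_k-x_k)^+,\quad 1\le k\le n .
\]
We take the unit waiting cost equal to one and set, for $\kappa>0$,
\[
C_\kappa(x)=\sum_{k=2}^n\e W_k+\kappa\,\e W_{n+1}.
\]
The two classical problems are the following.
\begin{itemize}
\item[(A)] \emph{With overtime.} There are $n$ customers and the session has
length $d$. Then $W_{n+1}$ is the overtime, and one minimizes $C_\kappa(x)$ under
the constraint $x_1+\dots+x_n=d$. The idle time over the whole session is
$d+W_{n+1}-S_n$, so a cost for it only changes $\kappa$.
\item[(B)] \emph{Without overtime.} There are $n+1$ customers, and the idle time
$\sum_{k\le n}x_k+W_{n+1}-S_n$ is charged at rate $\gamma>0$. Up to a constant,
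one minimizes $C_{1+\gamma}(x)+\gamma\sum_{k\le n}x_k$.
\end{itemize}
For $r\le n$, we measure the deepest valley among the first $r$ allowances by
\[
\Delta_r(x)=\max_{1\le i\le j\le k\le r}\bigl(\min(x_i,x_k)-x_j\bigr)\ge0 .
\]
Thus $\Delta_r(x)=0$ if and only if $x_1,\dots,x_r$ is nondecreasing up to some
index and nonincreasing after it. We then call this sequence
\emph{dome-shaped}. Monotone sequences are included.

Except in Proposition \ref{example}, we always assume
\begin{itemize}
\item[(LC)] $f$ is positive and log-concave on $(0,\infty)$.
\end{itemize}
Then $f$ is bounded and $B$ has some exponential moments. Moreover, for each
$u\ge0$,
\begin{equation}\label{ratios}
y\mapsto \frac{f(y-u)}{f(y)}\quad\text{and}\quad
y\mapsto\frac{\bF(y-u)}{\bF(y)}\quad\text{are nondecreasing on }(0,\infty).
\end{equation}
We will sometimes require the stronger condition
\begin{itemize}
\item[(PF$_3$)] (LC) holds, and
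$\det\bigl(f(u_i-w_j)\bigr)_{i,j\le3}\ge0$ whenever $u_1<u_2<u_3$ and
$w_1<w_2<w_3$.
\end{itemize}
It is satisfied by all finite sums of independent exponential variables, and by
the gamma laws with shape parameter at least $2$; see \cite{ka}.

We say that a function $g$ on an interval is of
\begin{itemize}
\item type $(-,+)$ if there are no $u<v$ with $g(u)>0>g(v)$;
\item type $(+,-)$ if $-g$ is of type $(-,+)$;
\item type $(+,-,+)$ if there are no $u<v<w$ with $g(u)<0$, $g(v)>0$ and
$g(w)<0$.
\end{itemize}
Each type is preserved by restrictions and pointwise limits. We use the following
case of the variation diminishing theorem; see \cite{ka}, Chapter 5, Theorem 3.1.
\begin{itemize}
\item[(VD)] Let $g$ be a Borel function on $\R$ with at most linear growth. Under
(LC), if $g$ is of type $(-,+)$ or $(+,-)$, then $w\mapsto\e g(w+B)$ and
$w\mapsto \e g(w-B)$ are of the same type. Under (PF$_3$), this also holds for
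the type $(+,-,+)$.
\end{itemize}

Throughout, \emph{functions defined on $[0,\infty)$ are extended by zero to the
negative halfline}. With this convention we put
\[
A_zG(w)=\e G(w+z-B),\qquad A_z^*\Phi(w)=\e\Phi(w+B-z),\qquad w\ge0 .
\]

We finally recall the stationary queue with constant allowance $t>\beta$; see
\cite{as}, Chapters III and X. Its waiting time is distributed as
$W^t=\sup_{j\ge0}(S_j-jt)$, which we take independent of $B$. The mean $\e W^t$
is finite and tends to $0$ as $t\to\infty$. The distribution function $G^t$ of
$W^t$ satisfies $A_tG^t=G^t$, and $\pi^t=G^t(0)$ is positive. For $w\ge0$, let
\[
R_i(w)=\p\bigl(w+S_j-jt>0\text{ for }1\le j\le i\bigr),
\]
so that $R_0=1$ and $R_{i+1}=A_t^*R_i$ on $[0,\infty)$. The numbers $R_i(0)$ are
positive and strictly decreasing in $i$. We define
\[
\Psi_\sigma=\sum_{i\ge0}\min\bigl(1,(\sigma-i)^+\bigr)R_i
\quad(0\le\sigma\le\infty),\qquad \Psi=\Psi_\infty,\qquad \omega^t=\Psi(0).
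\]
These functions are nondecreasing. The function $\Psi$ is unbounded and, by
Chernoff's bound, has at most linear growth. On $[0,\infty)$ we have
\begin{equation}\label{psi}
\Psi_{\sigma+1}=1+A_t^*\Psi_\sigma,\qquad \Psi=1+A_t^*\Psi .
\end{equation}
Let $\nu_0$ and $\nu_1$ be the restrictions to $(0,\infty)$ of the laws of $B-t$
and $W^t$. In particular $A_t^*H(0)=\int H\,d\nu_0$. Put
\[
\Gamma(t)=\int\Psi\,d\nu_1=\e\Psi(W^t+B-t).
\]
By (\ref{psi}), $\e\Psi(W^t)=1+\Gamma(t)$. Separating the atom of $W^t$ at $0$
gives
\begin{equation}\label{stat}
\pi^t\omega^t=1 .
\end{equation}
Now $\Gamma(t)$ is the sum over $j\ge1$ of the stationary probabilities that $j$
consecutive customers wait. By time reversal, it is the mean of the time at which
$S_j-jt$ is maximal. Sparre Andersen's equivalence principle (\cite{fe}, Section
XII.8) states that this time has the same law as the number of positive terms of
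the walk. Hence
\begin{equation}\label{gamma}
\Gamma(t)=\sum_{j\ge1}\p(S_j>jt).
\end{equation}
So $\Gamma$ is a continuous decreasing bijection from $(\beta,\infty)$ onto
$(0,\infty)$.

\section{Shape properties of the optimal schedule}\label{shape}

Under (LC), each of the problems (A) and (B) has a unique solution; see Corollary
\ref{kkt} below. We begin with problem (A). The last allowance $x_n$ is then the
time between the last appointment and the end of the session, and one may prefer
to leave it out of the dome. The next result allows us to leave out any fixed
number $m$ of final allowances.

\begin{theorem}\label{main}
Assume \textup{(PF$_3$)}, and fix $t>\beta$ and an integer $m\ge0$. There are
constants $\delta>0$, $0<\kappa_0<\kappa_1$ and $n_0$ with the following
property. For every $n\ge n_0$, there is a nonempty open interval of overtime
costs $\kappa\in(\kappa_0,\kappa_1)$ for which the solution $x$ of \textup{(A)},
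with $d=nt$, satisfies
\[
\Delta_{n-m}(x)>\delta .
\]
In particular, neither $x_1,\dots,x_{n-m}$ nor $x_1,\dots,x_n$ is dome-shaped.
When $m=0$, condition \textup{(LC)} is sufficient.
\end{theorem}

\begin{example}
Let the service times be exponential with mean $1$, and take $m=1$. Then for
every load $1/t<1$ and all large $n$, there are overtime costs for which the
optimal interarrival times $x_1,\dots,x_{n-1}$ satisfy
$x_j<\min(x_i,x_k)-\delta$ for some $i<j<k$.
\end{example}

The proof locates these overtime costs. As $\kappa$ increases, the final
allowances pass from below the average allowance $t$ to above it. A valley is
present whenever the smallest of the last $m+1$ allowances equals $t$. The
constant $\delta$ comes from a compactness argument, and we have no numerical
estimate for it.

In \cite{dg}, the idle time before the last appointment has a cost of its own.
The conclusion survives in that formulation.

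\begin{corollary}\label{idle}
Let $n$ and $\kappa$ be as in Theorem \ref{main}. Add to the cost in \textup{(A)}
the expected idle time before the last appointment, multiplied by $\gamma$. If
$\gamma>0$ is small enough, then every optimal schedule satisfies
$\Delta_{n-m}(x)>\delta$.
\end{corollary}

We turn to problem (B). Here the conjecture is false even among unimodal
densities.

\begin{proposition}\label{example}
Let $B$ be uniform on $[0,1]$ with probability $p$, and uniform on $[0,p^2]$ with
probability $1-p$, so that $f$ is nonincreasing on $(0,\infty)$. Take $n=5$ and
$\gamma=4p/5$. As $p\to0$, the solutions of \textup{(B)} converge to
\[
\tfrac1{55}\,(20,\,26,\,23,\,26,\,20).
\]
In particular, they are not dome-shaped when $p$ is small.
\end{proposition}

Under (LC), the overall picture seen in the computations is correct for problem
(B), whatever the number of customers and the cost ratio.

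\begin{theorem}\label{plateau}
Assume \textup{(LC)}, let $\gamma>0$, and let $t>\beta$ be the unique solution of
\[
\sum_{j\ge1}\p(S_j>jt)=\gamma .
\]
For every $n\ge1$, the solution $x$ of \textup{(B)} has the following properties.
\begin{enumerate}
\item[(1)] $0<x_k<t$ for all $k$.
\item[(2)] For each $\varepsilon>0$ there is $r$, independent of $n$, such that
$x_k>t-\varepsilon$ whenever $r<k\le n-r$.
\item[(3)] There is $\delta>0$, independent of $n$, such that
$\max(x_1,x_n)<t-\delta$.
\end{enumerate}
\end{theorem}

Theorem \ref{plateau} does not exclude small valleys below the plateau. We do not
know whether the solution of (B) is dome-shaped for every $n$ and every density
satisfying (LC).

\section{An expression for the marginal costs}\label{marginal}

Fix a schedule $x$ and $\kappa>0$. The distribution functions $G_k$ of the
waiting times solve a forward recursion, to which we associate a backward one: on
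$[0,\infty)$,
\[
G_1=1,\quad G_{k+1}=A_{x_k}G_k;\qquad\qquad
\Phi_{n+1}=\kappa,\quad \Phi_k=1+A^*_{x_k}\Phi_{k+1}.
\]
Each $\Phi_k$ is nondecreasing and bounded by $\kappa+n+1-k$. We set
$\pi_k=G_k(0)$, $\omega_k=\Phi_k(0)$ and
\begin{equation}\label{Q}
Q_k=\e\bigl[\Phi_{k+1}(W_{k+1});\,W_{k+1}>0\bigr]=\e\,\Phi_{k+1}(W_k+B_k-x_k),
\qquad 1\le k\le n.
\end{equation}
Let $c_j=1$ for $j\le n$, and $c_{n+1}=\kappa$.

\begin{theorem}\label{split}
The function $C_\kappa$ is convex and continuously differentiable, and
\begin{equation}\label{grad}
-\frac{\partial C_\kappa}{\partial x_k}=Q_k
=\sum_{j=k+1}^{n+1}c_j\,\p(W_{k+1}>0,\dots,W_j>0).
\end{equation}
Moreover,
\begin{equation}\label{node}
\pi_k\omega_k=1+Q_k-Q_{k-1}\quad(2\le k\le n),\qquad
\pi_{n+1}\omega_{n+1}=\kappa-Q_n .
\end{equation}
\end{theorem}

Convexity, and the description of the gradient through busy periods, are well
known; see \cite{dg,rc,bq}. The product $\pi_k\omega_k$ is an instance of the
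classical factorization at the maximum (\cite{fe}, Chapter XII). It equals
$\sum_{j\ge k}c_j\p(g_j=k)$, where $g_j$ is the time at which the walk
$Z_i=\sum_{l<i}(x_l-B_l)$ attains its maximum over $1\le i\le j$.

\begin{corollary}\label{kkt}
Problems \textup{(A)} and \textup{(B)} have unique solutions, and the solution of
\textup{(A)} is continuous in $\kappa$. In both cases there is $\eta\in\R$ such
that the solution minimizes $C_\kappa(x)+\eta\sum_kx_k$ over $[0,\infty)^n$.
Equivalently,
\begin{equation}\label{cond}
Q_k\le\eta\quad\text{for all $k$, with equality if }x_k>0 .
\end{equation}
If $x_n>0$, then all the allowances are positive and $\pi_k\omega_k=1$ for
$2\le k\le n$. In problem \textup{(B)} we have $\kappa=1+\gamma$, $\eta=\gamma$,
$x_n>0$ and $\pi_{n+1}\omega_{n+1}=1$.
\end{corollary}

We will also need two lower bounds for $Q_k$. Consider a queue indexed by the
integers $l\ge-r$, with $W_{-r}=0$, in which all allowances equal $t>\beta$
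except that $x_0=z$. For this queue, put
\[
\Gamma_r(t,z)=\sum_{j=1}^r\p(W_1>0,\dots,W_j>0).
\]
This quantity is nonincreasing in $z$. By monotone convergence,
\begin{equation}\label{Gr}
\Gamma_r(t,z)\uparrow\e\Psi(W^t+B-z)\quad\text{as }r\to\infty,
\end{equation}
and the limit is $\Gamma(t)$ when $z=t$.

\begin{corollary}\label{local}
Let $x$ be any schedule.
\begin{enumerate}
\item[(1)] If $1\le r<k\le n$, then $\p(W_{k-r+1}>0,\dots,W_k>0)\le Q_{k-r}/r$.
\item[(2)] If $r<k\le n-r$ and $x_j\le t$ for $0<|j-k|\le r$, then
$Q_k\ge\Gamma_r(t,x_k)$.
\end{enumerate}
\end{corollary}

\section{Proofs and further results}\label{proofs}

We start with the statements of Section \ref{marginal}, on which everything else
depends.

\begin{proof}[Proof of Theorem \ref{split}]
We have $W_j=\max_{i\le j}Z_i-Z_j$, which is a convex Lipschitz function of
$x\in\R^n$. Since $B$ has a density, the maximum is a.s.\ attained at a single
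index $g_j$. Hence, for $k<j$, the derivative of $W_j$ in $x_k$ is a.s.\ equal to
$-1$ on the event
\[
\{g_j\le k\}=\{W_{k+1}>0,\dots,W_j>0\},
\]
and to $0$ off it. The probability of this event is continuous in $x$. Iterating
the backward recursion gives
\[
\Phi_k(w)=\sum_{j\ge k}c_j\,\p(W_{k+1}>0,\dots,W_j>0\mid W_k=w),
\]
so (\ref{grad}) follows from the Markov property. For $2\le k\le n+1$, separating
the event $\{W_k=0\}$ gives $\e\Phi_k(W_k)=\pi_k\omega_k+Q_{k-1}$. The left-hand
side equals $1+Q_k$ if $k\le n$, and $\kappa$ if $k=n+1$. This is (\ref{node}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{kkt}]
Existence follows from compactness in (A), and from coercivity in (B). Take two
distinct schedules, and let $k$ be the first index at which they differ. The
variable $W_k$ is the same along the segment joining them, and $W_k+B_k$ has a
positive density on $(0,\infty)$. So $\e W_{k+1}$ is strictly convex along this
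segment. This gives uniqueness, and hence continuity in $\kappa$. The conditions
(\ref{cond}) are the Kuhn--Tucker conditions.

If $x_k>0$ and $x_{k-1}=0$, then $\pi_k=0$, and (\ref{node}) gives
$Q_{k-1}=\eta+1$, which contradicts (\ref{cond}). Thus $x_n>0$ implies that all
allowances are positive and that all $Q_k$ equal $\eta$. In (B), $x_n=0$ would
give $Q_n=1+\gamma>\eta$. The remaining assertions follow from (\ref{node}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
For part 1, each of the first $r$ terms of the sum (\ref{grad}) for $Q_{k-r}$ is
at least the probability in question. For part 2, keep the first $r$ terms of the
sum for $Q_k$. They can only decrease if we replace $W_{k-r}$ by $0$ and raise
the allowances $x_j$, $0<|j-k|\le r$, to $t$.
\end{proof}

In the next four lemmas, $t>\beta$ is fixed.

\begin{lemma}\label{lr}
Let $H$ be a Borel function of type $(-,+)$ on $(0,\infty)$, with at most linear
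growth, which does not vanish almost everywhere. If $\int H\,d\nu_0\ge0$, then
$\int H\,d\nu_1>0$.
\end{lemma}

\begin{proof}
The measure $\nu_1$ has density $\rho(w)=\e f(w+t-W^t)/f(w+t)$ with respect to
$\nu_0$. This function is positive on $[0,\infty)$, and nondecreasing by
(\ref{ratios}). It is strictly increasing, because for $w<w'$ the variable $W^t$
falls in $(w+t,w'+t)$ with positive probability, and on this event
$f(w+t-W^t)=0<f(w'+t-W^t)$. By the assumptions, there is a finite $w_0\ge0$ such
that $H\le0$ on $(0,w_0)$ and $H\ge0$ on $(w_0,\infty)$. Then
\[
\int H\,d\nu_1=\int H\,\bigl(\rho-\rho(w_0)\bigr)\,d\nu_0
+\rho(w_0)\int H\,d\nu_0>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{forward}
The following inequalities hold on $[0,\infty)$.
\begin{enumerate}
\item[(1)] If $x_l\ge t$ for all $l<k$, then $G^t\le G_k\le(\pi_k/\pi^t)\,G^t$.
\item[(2)] If $x_l\le t$ for all $l<k$, then
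$G_k\ge\min(1,\pi_k/\pi^t)\,G^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1, the bound $G_k\ge G^t$ follows by monotonicity. For $\lambda\ge0$, we
claim that
\[
H_l^s(w)=G_l(w+s)-\lambda G^t(w)
\]
is of type $(+,-)$ on $\R$ for all $s\ge0$ and $l\le k$. It is nonnegative for
$w<0$, so it suffices to consider $w\ge0$. There $H_1^s$ is nonincreasing, and
\[
H_{l+1}^s(w)=\e H_l^{s'}(w+t-B),\qquad s'=s+x_l-t\ge0 .
\]
So the claim follows from (VD) by induction. If $\lambda>\pi_k/\pi^t$, then
$H_k^0(0)<0$, and therefore $H_k^0\le0$ on $[0,\infty)$. This proves part 1.

For part 2, let $0\le\lambda\le1$ and $H_l^s(w)=G_l(w-s)-\lambda G^t(w)$. This
function is nonpositive for $w<s$. For $w\ge s$ we have $H_1^s(w)\ge0$, and
$H_{l+1}^s(w)=\e H_l^{s'}(w+t-B)$ with $s'=s+t-x_l\ge0$. Hence all the $H_l^s$
are of type $(-,+)$. If moreover $\lambda<\pi_k/\pi^t$, then $H_k^0(0)>0$, so
that $H_k^0\ge0$ on $[0,\infty)$.
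\end{proof}

\begin{lemma}\label{backward}
Let $k\le n+1$.
\begin{enumerate}
\item[(1)] If $x_l\le t$ for all $l\ge k$, then on $[0,\infty)$,
\[
\Phi_k-\Psi\le(\omega_k-\omega^t)^+\,\frac{R_{n+1-k}}{R_{n+1-k}(0)} .
\]
\item[(2)] If \textup{(PF$_3$)} holds and $x_l\ge t$ for all $l\ge k$, then
$\Psi_\sigma-\Phi_k$ is of type $(+,-,+)$ on $[0,\infty)$, for every finite
$\sigma\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, fix $\mu\ge0$ and put
\[
H_l^s(w)=\Phi_l(w+s)-\Psi(w)-\mu R_{n+1-l}(w),\qquad s\ge0,\quad k\le l\le n+1 .
\]
This function is nonnegative for $w<0$. On $[0,\infty)$, the function
$H_{n+1}^s$ is nonincreasing, and (\ref{psi}) gives
\[
H_l^s(w)=\e H_{l+1}^{s'}(w+B-t),\qquad s'=s+t-x_l\ge0 .
\]
By (VD) and downward induction, all the $H_l^s$ are of type $(+,-)$ on $\R$. If
$\mu R_{n+1-k}(0)>(\omega_k-\omega^t)^+$, then $H_k^0(0)<0$, so $H_k^0\le0$ on
$[0,\infty)$. Part 1 follows.

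For part 2, we show by downward induction on $l$ that
\[
H_l^{\sigma,s}(w)=\Psi_\sigma(w+s)-\Phi_l(w)
\]
is of type $(+,-,+)$ on $\R$, for all finite $\sigma,s\ge0$. Again it is
nonnegative for $w<0$, so we only consider $w\ge0$. If $l=n+1$, the function is
nondecreasing there. If $l\le n$ and $\sigma\le1$, it is nonpositive, since
$\Psi_\sigma=\sigma\le1\le\Phi_l$. If $l\le n$ and $\sigma>1$, then (\ref{psi})
gives
\[
H_l^{\sigma,s}(w)=\e H_{l+1}^{\sigma-1,s'}(w+B-x_l),\qquad s'=s+x_l-t\ge0,
\]
and (VD) applies.
\end{proof}

We now describe the end of an infinitely long session. Let $(B_l)_{l\le0}$ be
i.i.d.\ copies of $B$, let $\kappa>0$, and let $(y_l)_{l\le0}$ be real numbers
with $y_l\ge t$. Define
\[
W_l=\sup_{i\le l}\ \sum_{j=i}^{l-1}(B_j-y_j),\qquad l\le1 .
\]
These variables are the increasing limits of the waiting times in the queue
started empty at time $-r$, as $r\to\infty$. Define
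$G_l,\Phi_l,\pi_l,\omega_l$ and $Q_l$ as in Section \ref{marginal}, with $n=0$
and with allowances $y_l$. The identity (\ref{node}) holds with the same proof.
Lemma \ref{backward} applies unchanged, and part 1 of Lemma \ref{forward} holds
by passing to the limit. The following maximum principle is the core of the proof
of Theorem \ref{main}.

\begin{lemma}\label{touch}
Let $m\ge0$, and assume \textup{(PF$_3$)} if $m\ge1$. Suppose that
$Q_{-m-1}=\dots=Q_0$, and that $y_k=t$ for some $k\in\{-m,\dots,0\}$. Then
$Q_0<\Gamma(t)$.
\end{lemma}

\begin{proof}
By (\ref{node}), $\pi_l\omega_l=1$ for $-m\le l\le0$. We apply $A_t$ to the
inequalities $G^t\le G_k\le(\pi_k/\pi^t)G^t$ of Lemma \ref{forward}. Since
$y_k=t$, this gives
\begin{equation}\label{pis}
\pi^t\le\pi_{k+1}\le\pi_k,\qquad G_{k+1}\ge G^t .
\end{equation}
It suffices to find $\sigma\in[0,\infty]$ such that $H=\Psi_\sigma-\Phi_{k+1}$
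satisfies the assumptions of Lemma \ref{lr}. Indeed, $\Phi_{k+1}$ is nonnegative
and nondecreasing, so (\ref{pis}) and Lemma \ref{lr} then give
\[
Q_0=Q_k\le\int\Phi_{k+1}\,d\nu_1<\int\Psi_\sigma\,d\nu_1\le\Gamma(t).
\]
Note that, by (\ref{psi}) and since $y_k=t$,
\begin{equation}\label{nu0}
\int H\,d\nu_0=\Psi_{\sigma+1}(0)-\omega_k .
\end{equation}

If $k=0$, take $\sigma=\infty$. Then $H=\Psi-\kappa$ is nondecreasing and
unbounded. Moreover (\ref{nu0}) equals $\omega^t-\omega_0=1/\pi^t-1/\pi_0$, which
is nonnegative by (\ref{pis}).

If $k<0$, then (\ref{pis}) and (\ref{stat}) give
$\omega_k\le\omega_{k+1}\le\omega^t$. The map $\sigma\mapsto\Psi_\sigma(0)$ is
continuous and strictly increasing from $0$ to $\omega^t$. So we may choose
$\sigma\in(0,\infty]$ with $\Psi_\sigma(0)=\omega_{k+1}$. For $\sigma'<\sigma$,
the function $\Psi_{\sigma'}-\Phi_{k+1}$ is negative at $0$, and it is of type
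$(+,-,+)$ on $[0,\infty)$ by Lemma \ref{backward}. It is therefore of type
$(-,+)$. Letting $\sigma'\uparrow\sigma$, we see that $H$ is of type $(-,+)$ as
well. By (\ref{nu0}),
\[
\int H\,d\nu_0\ge\Psi_{\sigma+1}(0)-\Psi_\sigma(0)\ge0 .
\]
The last inequality is strict if $\sigma<\infty$, and $H(w)\to\infty$ as
$w\to\infty$ if $\sigma=\infty$. In both cases $H$ does not vanish almost
everywhere.
\end{proof}

We can now prove the results of Section \ref{shape}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be the solution of (A) with $d=nt$, and let $\eta$ be as in Corollary
\ref{kkt}. All constants below depend only on $f$, $t$ and $m$.

\smallskip\noindent\emph{Step 1: bounds on the multiplier.} We show that there
are constants $0<a\le b<\infty$ such that
\begin{equation}\label{eta}
a\le\eta\le b\qquad\text{whenever }n\ge2\text{ and }0<\kappa\le n .
\end{equation}
Comparing $x$ with the constant schedule $(s,\dots,s)$, where $s>\beta$, we get
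\[
C_\kappa(x)+\eta nt\le2n\,\e W^s+\eta ns .
\]
Any $s\in(\beta,t)$ gives the upper bound. Next,
$W_{k+1}\ge(B_k-x_k)^+$, and the average of $x_1,\dots,x_{n-1}$ is at most $2t$.
So Jensen's inequality yields $C_\kappa(x)\ge\frac n2\,\e(B-2t)^+$. Choosing
$s>t$ with $8\,\e W^s\le\e(B-2t)^+$, we obtain
$\eta(s-t)\ge\frac14\e(B-2t)^+>0$.

\smallskip\noindent\emph{Step 2: choice of the overtime cost.} Let
$\kappa_0=a/2$. If $\kappa=\kappa_0\le n$, then $Q_n\le\kappa<\eta$, so that
$x_n=0$.

Suppose now that $b<\kappa\le n$. Then $x_n>0$, since otherwise
$Q_n=\kappa>\eta$. So all $Q_k$ equal $\eta$, and in particular
\begin{equation}\label{last}
\kappa\bF(x_n)\le Q_n\le b .
\end{equation}
We claim that, for $k<n$ and $M>0$,
\begin{equation}\label{propagate}
x_k\le M\quad\Longrightarrow\quad
\bF(x_{k+1})\ge\bF(M)\exp\bigl(-b/\bF(M)^2\bigr).
\end{equation}
We may assume that $y=x_{k+1}>M$. As $\pi_{k+1}\omega_{k+1}=1$, we have
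$\omega_{k+1}-1\ge1-\pi_{k+1}\ge\bF(M)$. Regard $\Phi_{k+2}$ as the distribution
function of a finite measure on $[0,\infty)$. Then
\[
\Phi_{k+1}(w)-1=\int_{[0,\infty)}\bF(y+z-w)\,d\Phi_{k+2}(z),\qquad w\ge0 .
\]
For $M\le v\le y$ and $w=v-M$, property (\ref{ratios}) shows that
$\bF(y+z-w)/\bF(y+z)\ge\bF(M)/\bF(v)$. Hence
\[
\Phi_{k+1}(v-M)\ge(\omega_{k+1}-1)\frac{\bF(M)}{\bF(v)}
\ge\frac{\bF(M)^2}{\bF(v)} .
\]
By (\ref{Q}), it follows that
\[
b\ge Q_k\ge\int_M^y\Phi_{k+1}(v-M)f(v)\,dv\ge\bF(M)^2\log\frac{\bF(M)}{\bF(y)},
\]
which is (\ref{propagate}).

Applying (\ref{propagate}) at most $m$ times, we find a constant $M_0$ such that
$x_n\le M_0$ whenever one of $x_{n-m},\dots,x_n$ is at most $t$. Fix
$\kappa_1>b/\bF(M_0)$, and let $n\ge\max(\kappa_1,m+2)$. By (\ref{last}), the
last $m+1$ allowances all exceed $t$ when $\kappa=\kappa_1$. By continuity, there
is $\kappa^{(n)}\in(\kappa_0,\kappa_1)$ whose optimal schedule $x^{(n)}$
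satisfies
\begin{equation}\label{contact}
\min_{n-m\le k\le n}x^{(n)}_k=t .
\end{equation}
For this schedule, all $Q_k$ are equal to some $\eta^{(n)}\in[a,b]$. We will
prove that
\begin{equation}\label{goal}
\liminf_{n\to\infty}\Delta_{n-m}(x^{(n)})>0 .
\end{equation}
The theorem then follows from the continuity of the solution in $\kappa$.

\smallskip\noindent\emph{Step 3: compactness.} By Corollary \ref{local}, the
waiting times of $x^{(n)}$ satisfy
\begin{equation}\label{age}
\p(W_{k-r+1}>0,\dots,W_k>0)\le b/r,\qquad 1\le r<k\le n .
\end{equation}
Therefore $\p(W_k>w)\le b/r+\p(S_r>w)$ for all $r\ge1$ and $k\le n$, so these
waiting times are tight, uniformly in $k$ and $n$. Since
\[
a\le Q_{n-j}\le(\kappa_1+j)\,\p\bigl(W_{n-j}+B_{n-j}>x^{(n)}_{n-j}\bigr),
\]
the sequence $x^{(n)}_{n-j}$ is bounded in $n$ for each fixed $j\ge0$.

Suppose that (\ref{goal}) fails. Along a subsequence, to which we restrict
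ourselves from now on,
\[
\Delta_{n-m}(x^{(n)})\to0,\qquad\kappa^{(n)}\to\kappa,\qquad\eta^{(n)}\to\eta,
\qquad x^{(n)}_{n+l}\to y_l<\infty\quad\text{for all }l\le0 .
\]
By (\ref{contact}), $\min_{-m\le l\le0}y_l=t$.

\smallskip\noindent\emph{Step 4: $y_l\ge t$ for all $l$.} Suppose that
$y_l<t-2\varepsilon$ for some $l<-m$ and $\varepsilon>0$. For large $n$ and all
$i\le n+l$, we have
\[
\min\bigl(x^{(n)}_i,x^{(n)}_{n-m}\bigr)\le x^{(n)}_{n+l}+\Delta_{n-m}(x^{(n)})
<t-\varepsilon .
\]
As $x^{(n)}_{n-m}\ge t$, this means that $x^{(n)}_i<t-\varepsilon$. The remaining
$|l|$ allowances are bounded. So the sum of all allowances is at most
$n(t-\varepsilon)+O(1)$, whereas it equals $nt$.

\smallskip\noindent\emph{Step 5: $\eta\ge\Gamma(t)$.} Fix $s>s'>t$ and $r\ge1$.
At least $n(1-t/s')$ allowances are at most $s'$. So for large $n$ there is an
index $j$ with $2r<j\le n-m-2r$ and $x^{(n)}_j\le s'$. Once
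$\Delta_{n-m}(x^{(n)})<s-s'$, there cannot be allowances larger than $s$ on both
sides of $j$ among the first $n-m$. Hence some $2r+1$ consecutive allowances are
all at most $s$. Applying part 2 of Corollary \ref{local} at the middle one, we
get $\eta^{(n)}\ge\Gamma_r(s,s)$. Now let $n\to\infty$, then $r\to\infty$ using
(\ref{Gr}), and finally $s\downarrow t$.

\smallskip\noindent\emph{Step 6: passage to the limit.} By Step 4, the sequence
$(y_l)$ and the cost $\kappa$ define an infinite session as in Lemma \ref{touch}.
Write $Q_l^\infty$ for its marginal costs, and fix $l\in\{-m-1,\dots,0\}$.

In the queue with schedule $x^{(n)}$, replace $W_{n-m-r}$ by $0$. The new waiting
times are no larger than the old ones, and the two sequences coincide from the
first zero of the old one. By (\ref{age}), they coincide from time $n-m$ on, with
probability at least $1-b/r$. So $Q_{n+l}$ changes by at most
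$(\kappa_1+m+1)b/r$. The modified quantity is a continuous function of
$\kappa^{(n)}$ and of the last $m+r+1$ allowances. As $n\to\infty$, it tends to
the corresponding quantity for $(y_l)$, in the queue started empty at time
$-m-r$. The latter increases to $Q_l^\infty$ as $r\to\infty$. Hence
\[
Q_l^\infty=\lim_nQ_{n+l}=\eta\ge\Gamma(t),\qquad -m-1\le l\le0 .
\]
This contradicts Lemma \ref{touch}, and proves (\ref{goal}). Condition (PF$_3$)
was used only through that lemma, which does not need it when $m=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{idle}]
The additional cost is $\gamma$ times a continuous function on the compact set of
admissible schedules. As $\gamma\to0$, the optimal schedules therefore converge
to the unique solution of (A). It remains to note that $\Delta_{n-m}$ is
continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Call a service long if it is drawn from the uniform law on $[0,1]$. Replacing the
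other services by $0$ changes each waiting time by at most $5p^2$. The
probability of two or more long services is $O(p^2)$. If only the $i$th service
is nonzero, then $W_{j+1}=(B_i-x_i-\dots-x_j)^+$ for $j\ge i$, and the earlier
waiting times vanish. Consequently, uniformly in $x\in[0,\infty)^5$, the
objective of (B) divided by $p$ equals $J(x)+O(p)$, where
\[
J(x)=\frac12\sum_{1\le i\le j\le5}\bigl((1-x_i-\dots-x_j)^+\bigr)^2
+\frac45\sum_{k=1}^5x_k .
\]
The function $J$ is convex and coercive. Its gradient vanishes at $x$ if and only
if
\[
\sum_{i\le k\le j}(1-x_i-\dots-x_j)^+=\frac{44}{55},\qquad k=1,\dots,5 .
\]
At $x^*=\frac1{55}(20,26,23,26,20)$, any three consecutive coordinates add up to
more than $1$. For $k=1,2,3$, the left-hand side multiplied by $55$ is $35+9$,
$29+9+6$ and $32+6+6$ respectively. The cases $k=4,5$ follow by symmetry. So
$x^*$ minimizes $J$. It is the only minimizer, since $J$ is strictly convex near
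$x^*$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plateau}]
Here $\kappa=1+\gamma$, and $\Gamma(t)=\gamma$ by (\ref{gamma}).

To prove part 1, let $x$ minimize the objective of (B) over the cube $[0,t]^n$.
By (\ref{grad}), $Q_j\ge\gamma$ if $x_j=t$, and $Q_j\le\gamma$ if $x_j<t$.
Suppose that some allowance equals $t$. Among the corresponding indices, choose
$k$ for which $Q_k$ is largest. Then $Q_k\ge\gamma$, and $Q_k\ge Q_j$ for all
$j$. So (\ref{node}) gives
\begin{equation}\label{ineq}
\pi_{k+1}\omega_{k+1}\le1,\qquad\text{and}\qquad
\pi_k\omega_k\ge1\ \text{ if }k\ge2 .
\end{equation}

Assume first that $\pi_{k+1}\ge\pi^t$. Then $G_{k+1}\ge G^t$ by Lemma
\ref{forward}. Also $\omega_{k+1}\le\omega^t$ by (\ref{ineq}) and (\ref{stat}),
so $\Phi_{k+1}\le\Psi$ by Lemma \ref{backward}. Since $\Phi_{k+1}$ is bounded and
$\Psi$ is not,
\[
Q_k\le\int\Phi_{k+1}\,d\nu_1<\int\Psi\,d\nu_1=\gamma,
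\]
which is a contradiction.

Assume next that $\pi_{k+1}<\pi^t$. Lemma \ref{forward} gives
$\pi_{k+1}=A_tG_k(0)\ge\min(\pi^t,\pi_k)$, so $\pi_k\le\pi_{k+1}<\pi^t$. As
$\pi_1=1$, we have $k\ge2$. Then (\ref{ineq}) shows that $\pi_k>0$ and
$\omega_k>\omega^t$. By Lemma \ref{backward},
\[
0<\omega_k-\omega^t=A_t^*(\Phi_{k+1}-\Psi)(0)
\le(\omega_{k+1}-\omega^t)^+\,\frac{R_{n-k+1}(0)}{R_{n-k}(0)} .
\]
The last ratio is less than $1$, so $\omega_{k+1}>\omega_k$. Hence
$\pi_{k+1}\omega_{k+1}>\pi_k\omega_k\ge1$, which contradicts (\ref{ineq}).

Thus all the allowances are less than $t$. By convexity, $x$ is the solution of
(B). Its coordinates are positive by Corollary \ref{kkt}, and part 1 is proved.

For part 2, observe that $\e\Psi(W^t+B-t+\varepsilon)>\Gamma(t)=\gamma$. By
(\ref{Gr}), there is $r$ with $\Gamma_r(t,t-\varepsilon)>\gamma$. If
$r<k\le n-r$, then part 1 and Corollary \ref{local} give
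$\gamma=Q_k\ge\Gamma_r(t,x_k)$. Therefore $x_k>t-\varepsilon$.

For part 3, note that the event $\{B<t<W^t+B\}$ has positive probability. Hence
$\pi^t=\p(W^t+B\le t)<F(t)$, and $\omega^t-1=\e\Psi(B-t)<\Gamma(t)$. Together
with (\ref{stat}), this gives $(1+\gamma)^{-1}<\pi^t<F(t)$. It follows that the
three inequalities
\begin{gather}
F(z)>\pi^t,\qquad \e\Psi(B-z)<\gamma,\label{first}\\
\frac{\p(W^t+B\le z)}{\pi^t}\,
\min\Bigl(\pi^t,\frac1{1+(1+\gamma)\bF(z)}\Bigr)>\frac1{1+\gamma}\label{second}
\end{gather}
hold at $z=t$. By continuity, they hold on some interval $[t-\delta,t]$.

Suppose that $x_1\ge t-\delta$. Then $\pi_2=F(x_1)>\pi^t$, so
$\omega_2=1/\pi_2<\omega^t$, and $\Phi_2\le\Psi$ by Lemma \ref{backward}. By
(\ref{first}), $\gamma=Q_1=\e\Phi_2(B-x_1)<\gamma$, which is absurd.

Finally, suppose that $n\ge2$ and $x_n\ge t-\delta$. By Corollary \ref{kkt} and
Lemma \ref{forward},
\[
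\frac1{1+\gamma}=\pi_{n+1}=A_{x_n}G_n(0)
\ge\min(1,\pi_n/\pi^t)\,\p(W^t+B\le x_n),
\]
where $1/\pi_n=\omega_n=1+(1+\gamma)\bF(x_n)$. This contradicts (\ref{second}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{aah} Armony, M., Atar, R. and Honnappa, H. (2019). Asymptotically
optimal appointment schedules. \emph{Math. Oper. Res.} \textbf{44} 1345--1380.

\bibitem{as} Asmussen, S. (2003). \emph{Applied Probability and Queues}, 2nd ed.
Springer, New York.

\bibitem{bks} Bauerhenne, C., Kolisch, R. and Schulz, A. S. (2024). Robust
appointment scheduling with waiting time guarantees. arXiv:2402.12561.

\bibitem{bq} Begen, M. A. and Queyranne, M. (2011). Appointment scheduling with
discrete random durations. \emph{Math. Oper. Res.} \textbf{36} 240--257.

\bibitem{cv} Cayirli, T. and Veral, E. (2003). Outpatient scheduling in health
care: a review of literature. \emph{Prod. Oper. Manag.} \textbf{12} 519--549.

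\bibitem{dg} Denton, B. and Gupta, D. (2003). A sequential bounding approach for
optimal appointment scheduling. \emph{IIE Trans.} \textbf{35} 1003--1016.

\bibitem{fe} Feller, W. (1971). \emph{An Introduction to Probability Theory and
Its Applications, Vol. II}, 2nd ed. Wiley, New York.

\bibitem{hm} Hassin, R. and Mendel, S. (2008). Scheduling arrivals to queues: a
single-server model with no-shows. \emph{Management Sci.} \textbf{54} 565--572.

\bibitem{kk} Kaandorp, G. C. and Koole, G. (2007). Optimal outpatient appointment
scheduling. \emph{Health Care Manag. Sci.} \textbf{10} 217--229.

\bibitem{ka} Karlin, S. (1968). \emph{Total Positivity, Vol. I}. Stanford Univ.
Press, Stanford.

\bibitem{rc} Robinson, L. W. and Chen, R. R. (2003). Scheduling doctors'
appointments: optimal and empirically-based heuristic policies. \emph{IIE Trans.}
\textbf{35} 295--307.

\bibitem{wa} Wang, P. P. (1993). Static and dynamic scheduling of customer
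arrivals to a single-server system. \emph{Naval Res. Logist.} \textbf{40}
345--360.

\bibitem{zdhw} Zhou, S., Ding, Y., Huh, W. T. and Wan, G. (2021). Constant
job-allowance policies for appointment scheduling: performance bounds and
numerical analysis. \emph{Prod. Oper. Manag.} \textbf{30} 2211--2231.

\end{thebibliography}
\end{document}
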